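\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\Err{{\mathcal E}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\mysection[1]{
  \refstepcounter{section}
  \section*{\centering\normalsize\bf\thesection.~#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{\centering\large\bf
Recurrence and stationary distribution\\
for multidimensional Markov chains\\
with asymptotically zero drift}

\begin{abstract}
We study Markov chains in $\R^d$ whose drift is $O(|x|^{-\alpha})$
and whose first two jump moments are smooth on the scale $|x|^\alpha$.
No symmetry, homogeneity or reversibility is assumed. For
$\alpha>d/(d+1)$ we prove that the chain has the same recurrence type
as the diffusion with these two moments, and that the two stationary
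distributions agree up to constant factors, however far in the tail.
The limits of their ratio are identified. The exponent $d/(d+1)$ is
sharp: below it there are two chains with bounded jumps and identical
first two moments, one transient and the other positive recurrent.
If the drift points towards the origin, the comparison holds for all
$\alpha>1/2$ in every dimension.

{\it Keywords}: Markov chain, Lamperti problem, non-homogeneous random
walk, invariant distribution, recurrence, renewal measure, harmonic
function, Harnack inequality

{\it AMS subject classification}: Primary 60J05; Secondary 60J45, 60J60, 60F10
\end{abstract}

\mysection{Introduction, main results and discussion}
\label{sec:intro}

Consider a time homogeneous Markov chain $X=\{X_n,n\ge0\}$ on a Borel
set $S\subset\R^d$, $d\ge1$, with transition operator $P$. Write
$\xi(x)$ for its jump from the state $x$, and put
$$
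m_1(x):=\E\xi(x),\qquad m_2(x):=\E\xi(x)\xi(x)^\top .
$$
We are interested in chains with asymptotically zero drift, that is,
$m_1(x)\to0$ as $|x|\to\infty$. Since the work of Lamperti
\cite{Lamp60,Lamp63} their study has been guided by one principle:
the chain should behave like the diffusion with drift $m_1$ and
diffusion matrix $m_2$.

On the half-line this principle is well understood. Lamperti
established it for the recurrence classification when the drift is of
order $1/x$. Menshikov and Popov \cite{MP95} found the exponent of the
stationary tail. Denisov, Korshunov and Wachtel \cite{DKW} proved that
this tail is asymptotically a constant multiple of the tail for the
diffusion. Their monograph \cite{book} also treats drifts of order
$-x^{-\alpha}$, $0<\alpha<1$, where higher moments enter the answer
once $\alpha\le1/2$.

Much less is known for $d\ge2$. The available criteria apply
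one-dimensional arguments to $|X_n|$ or to another explicit test
function, see \cite{Lamp60}, Georgiou et al.\ \cite{GMMW} and
Menshikov, Popov and Wade \cite{MPW}. An invariance principle for a
class of chains with zero drift is proved in \cite{GMW}. The general
classification is described as a long-standing open problem in
\cite[Section 1.5]{Lo}. One obstacle is that the diffusion itself is
no longer solvable. It need not be reversible, it may have infinitely
many traps, and there is no formula for its harmonic functions. Another
is that stationary tails are large deviation probabilities, which weak
convergence does not control.

The aim of this paper is to find the range in which Lamperti's principle
holds in $\R^d$. The size of the drift is measured by a function $r$,
and the accuracy of the diffusion approximation by a function $\eps$.
Both are positive, non-increasing and continuously differentiable on
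$[0,\infty)$, and
\begin{equation}\label{c.r}
r\le\eps,\qquad |r'|\le Cr^2,\qquad |\eps'|\le Cr\eps .
\end{equation}
The main example is $r(t)=\eps(t)=(1+t)^{-\alpha}$, $0<\alpha\le1$. Put
$R(t):=\int_0^tr(u)du$. For $x\in\R^d$ we write $r(x)$, $\eps(x)$,
$R(x)$ for the values at $|x|$.

Let $Y$ be the diffusion in $\R^d$ with generator
$L=\frac12\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$, where
$a,b\in C^2$ and
\begin{equation}\label{c.ab}
a\ge cI,\qquad |\nabla^ma|\le Cr^m,\qquad |\nabla^mb|\le Cr^{m+1},
\qquad m=0,1,2,
\end{equation}
with $c>0$. Thus the coefficients are smooth on the scale $1/r$, at which
drift and noise have comparable effects, and are otherwise arbitrary. We
assume that, for $x\in S$,
\begin{equation}\label{c.m}
|m_1(x)-b(x)|\le C\eps(x)r(x),\qquad |m_2(x)-a(x)|\le C\eps(x),
\end{equation}
and that
\begin{equation}\label{c.tail}
\sup_{x\in S}\E e^{AR(|\xi(x)|)}<\infty\quad\mbox{for every }A .
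\end{equation}
For $r(t)=1/(1+t)$ the last condition says that every moment of the
jumps is bounded. Finally, the chain must be able to leave bounded sets:
for every $\rho$ there is $n$ such that, for both signs,
\begin{equation}\label{c.exit}
\inf_{x\in S,\,|x|\le\rho}
\P_x\Bigl\{\max_{m\le n}\bigl(\pm X_m^{(1)}\bigr)>\rho\Bigr\}>0 ,
\end{equation}
where $X^{(1)}$ is the first coordinate. Every irreducible chain on
$\Z^d$ has this property.

The essential hypothesis is one of the following two.
\begin{itemize}
\item[(A)] $\int_0^\infty\eps(t)r^d(t)t^{d-1}dt<\infty$.
\item[(B)] $\int_0^\infty\eps(t)r(t)dt<\infty$, and there is a positive
$V_0\in C^2(\R^d)$ such that $|\nabla V_0|\le CrV_0$ and, outside some
ball, $LV_0\le-cr^2V_0$ with $c>0$.
\end{itemize}
If $\eps=r$, then (A) says that the bound $r(x)$ on the drift belongs to
$L^{d+1}(\R^d)$. In the main example this means $\alpha>d/(d+1)$.
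Condition (B) holds in that example if $1/2<\alpha<1$ and
$\langle b(x),x\rangle\le-c|x|^{1-\alpha}$ for large $|x|$. Indeed, one
can take $V_0(x)=\exp(\theta|x|^{1-\alpha})$ for large $|x|$, with
$\theta>0$ small.

Fix any $s>0$ such that $s|r'|\le r^2/2$, and let $B(y)$ be the ball
with centre $y$ and radius $s/r(y)$. The symbol $\asymp$ means that the
ratio of the two sides stays between positive constants. Put
$\tau_B:=\min\{n\ge1:X_n\in B\}$.

\begin{theorem}\label{thm:main}
Assume \eqref{c.r}--\eqref{c.exit} and either {\rm(A)} or {\rm(B)}. Let
$B$ be a sufficiently large closed ball centred at the origin.
\begin{itemize}
\item[\rm(i)] If $Y$ is transient then, for every $x\in S$,
$\P_x\{|X_n|\to\infty\}=1$ and
$$
\sum_{n=0}^\infty\P_x\{X_n\in B(y)\}\asymp
\int_0^\infty\P_x\{Y_t\in B(y)\}dt\quad\mbox{as }|y|\to\infty .
$$
\item[\rm(ii)] If $Y$ is recurrent then, from every initial state, $X$
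visits $B$ infinitely often a.s. If $Y$ is null recurrent then $X$ has
no stationary distribution.
\item[\rm(iii)] If $Y$ is positive recurrent, with stationary
distribution $p$, then $\E_x\tau_B$ is bounded on bounded subsets of
$S$, and every stationary distribution $\pi$ of $X$ satisfies
$$
\pi(B(y))\asymp p(B(y))\quad\mbox{as }|y|\to\infty .
$$
\end{itemize}
\end{theorem}

In case (iii) a stationary distribution exists whenever bounded sets are
petite, for instance for irreducible chains on $\Z^d$; see \cite{MT}.
If $a=I$ and $b=-\nabla W/2$, the conclusion reads
$\pi(B(y))\asymp e^{-W(y)}r^{-d}(y)$.

The next result gives exact asymptotics. The limit of $\pi/p$ is allowed
to depend on the way in which infinity is approached, and this
dependence is described by the Martin kernel of the diffusion. Let $A_n$
be either balls $B(y_n)$ with $|y_n|\to\infty$, or sets
$\{|y|>t_n\}$ with $t_n\to\infty$. For $d=1$ we also allow the
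half-lines $(t_n,\infty)$. With $T:=\inf\{t\ge0:Y_t\in B\}$, put
$$
H_n(z):=\frac1{p(A_n)}\,\E_z\int_0^T\I\{Y_t\in A_n\}dt .
$$

\begin{theorem}\label{thm:exact}
In the setting of Theorem {\rm\ref{thm:main}(iii)}, every subsequence of
$H_n$ has a pointwise convergent subsequence. If $H_n\to H$ pointwise, then
\begin{equation}\label{limit}
\frac{\pi(A_n)}{p(A_n)}\to c(H):=\int(PH-H)\,d\pi\in(0,\infty).
\end{equation}
In particular, in each of the following cases there is a constant $c>0$
for which the stated asymptotics hold.
\begin{itemize}
\item[\rm(a)] If $d=1$, then $\pi(t,\infty)\sim c\,p(t,\infty)$.
\item[\rm(b)] If $d\ge2$ and $r(t)=O(1/t)$, then
$\pi(B(y))\sim c\,p(B(y))$ and $\pi\{|y|>t\}\sim c\,p\{|y|>t\}$.
\item[\rm(c)] If $L$ is invariant under orthogonal transformations,
then $\pi\{|y|>t\}\sim c\,p\{|y|>t\}$.
\end{itemize}
\end{theorem}

Part (a) is the conclusion of \cite{DKW}, now for drifts which may
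oscillate and change sign. Our condition \eqref{c.tail} is stronger than
the moment condition used there, and we have not tried to optimise it.
Part (b) requires no convergence of $|x|b(x)$ or $a(x)$ along rays.
In part (c) the chain itself need not be symmetric. For example, if
$1/2<\alpha<1$ and, for some $\delta>0$,
$$
m_1(x)=-\mu x/|x|^{1+\alpha}+O(|x|^{-1-\delta}),\qquad
m_2(x)=I+O(|x|^{\alpha-1-\delta}),\qquad\mu>0,
$$
then, under \eqref{c.tail} and \eqref{c.exit},
$$
\pi\{|y|>t\}\sim c\,t^{d-1+\alpha}e^{-2\mu t^{1-\alpha}/(1-\alpha)} .
$$

The dimension enters (A) for a reason. Below the exponent $d/(d+1)$
the first two moments do not even distinguish transience from positive
recurrence.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $0<\alpha<d/(d+1)$ and $r(t)=(1+t)^{-\alpha}$. There exist
a vector field $b$ satisfying \eqref{c.ab} and two Lebesgue irreducible
Markov chains on $\R^d$, with bounded jumps and satisfying
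\eqref{c.exit}, such that for both of them
$$
m_1(x)=b(x),\qquad m_2(x)=I\qquad\mbox{for all }x .
$$
One chain is positive Harris recurrent, while the other tends to
infinity a.s.
\end{theorem}

For $d\ge2$ this also shows that the function $V_0$ cannot be omitted
from (B). The boundary value $\alpha=d/(d+1)$ is not decided here.

The exponent has a simple explanation. Divide $\R^d$ into cells of
diameter of order $1/r$. While it crosses one cell, the chain differs
from the diffusion by a relative error of order $r$, caused by its third
moments. A cell may be visited an enormous number of times. The main
point of the proof is that its error nevertheless counts only once. The
total error is then $\int r\cdot r^d\,dx$. Conversely, a suitable drift
confines the chain to a channel which passes through very many cells one
after another, and then the errors do add up.

The proofs in \cite{DKW,book} use a change of measure and a renewal
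theorem for the transformed chain. Here we apply the chain directly to
potentials of the diffusion. Comparing generators in this way is the
idea of Stein's method for stationary distributions, see Gurvich
\cite{Gur} and Braverman and Dai \cite{BD}. What we need in addition is a
gradient bound that is insensitive to traps; this is Lemma
\ref{l:key}. It plays the role of O'Cinneide's theorem \cite{OC}, by
which small relative errors in a finite stochastic matrix produce small
relative errors in its stationary vector, whatever the mixing time.
Condition (B) is modelled on Ancona's comparison theorem \cite{An} for
Green functions of two elliptic operators.

Section \ref{sec:cells} contains local estimates. In Section
\ref{sec:rough} we obtain rough bounds for the renewal measure of a
killed chain, and in Section \ref{sec:grad} gradient bounds for the
diffusion. They are combined in Section \ref{sec:comp}. The three
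theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}.

\mysection{Cells and local estimates}
\label{sec:cells}

Up to the end of Section \ref{sec:p2} the hypotheses of Theorem
\ref{thm:main} are in force. Since $1/r$ is Lipschitz,
$r(t)\ge c/(1+t)$ and $R(t)\ge c\log(1+t)$. Hence both (A) and (B) give
$\int\eps r\,dt<\infty$, and so $\eps(t)\to0$.

Let $D$ be the distance generated by the length element $r(x)|dx|$. Then
$D(0,x)=R(x)$. Integrating along a segment from its point closest to
the origin, we get
\begin{equation}\label{D}
D(x,y)\le2R(|x-y|).
\end{equation}
A positive function $Q$ is called {\it moderate} if
$Q(y)\le Ce^{CD(x,y)}Q(x)$ for all $x,y$. For a family of functions
this means that one constant $C$ serves for all of them. By \eqref{c.r},
$r$ and $\eps$ are moderate. For $v\in C^3$ put
$$
[v]:=\sum_{m=1}^3r^{-m}|\nabla^mv|,\qquad \Err v:=Pv-v-Lv .
$$
If $v>0$ and $[v]\le Cv$, then $v$ is moderate.

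\begin{lemma}\label{l:taylor}
If $[v]\le Q$ on $\R^d$ and $Q$ is moderate, then
$|\Err v|\le C\eps r^2Q$ on $S$.
\end{lemma}

\begin{proof}
Expand $v(x+\xi(x))$ to the second order. By \eqref{c.m}, the mean of
the first and second order terms differs from $Lv(x)$ by at most
$C\eps r^2Q(x)$. Since $r^3Q$ is moderate, \eqref{D} bounds the mean of
the remainder by
$Cr^3(x)Q(x)\E|\xi(x)|^3e^{CR(|\xi(x)|)}$. This expectation is bounded
by \eqref{c.tail}, and $r\le\eps$.
\end{proof}

Put $\ell:=c_0/r$, where $c_0\le s/50$; then $\ell$ is Lipschitz with
constant $1/100$. Choose a maximal family of points $x_0=0,x_1,\ldots$
such that the balls with centres $x_j$ and radii $\ell(x_j)/10$ are
disjoint. The {\it cell} $B_j$ is the closed ball with centre $x_j$ and
radius $\ell(x_j)$, and $tB_j$ is its concentric dilate. The balls
$\frac12B_j$ cover $\R^d$, the balls $24B_j$ have bounded overlap, and
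$r\asymp r(x_j)$ on $24B_j$.

We call $i$ and $j$ neighbours, and write $i\sim j$, if $4B_i$ meets
$4B_j$. In this case $2B_i\subset12B_j$. A curve of $D$-length $n$ is
covered by a chain of at most $C(1+n)$ successively neighbouring cells
which meet it.

Take smooth functions $\varphi_j$ with values in $[0,1]$, equal to $1$
on $B_j$ and to $0$ outside $2B_j$, all obtained from one function by
shifting and scaling. Set
$$
\psi_j:=r^2(x_j)\varphi_j,\qquad \kappa:=\sum_j\psi_j\asymp r^2,
\qquad\eps_j:=\eps(x_j).
$$
A {\it rate} is a function $k=\sum\beta_j\psi_j$ with
$0\le\beta_j\le M$ and $\beta_0\ge1$. A {\it $j$-bump} is a function
$f\in C^2$ with $\psi_j\le f\le M\psi_j$ and $|\nabla^mf|\le Mr^{m+2}$,
$m=1,2$. Constants below may depend on $M$. They do not depend on the
indices of cells unless this is shown in the notation.

After scaling by $\ell(x_j)$, the operator $L-k$ is uniformly elliptic
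on $24B_j$ and its coefficients are bounded in $C^2$. The Harnack
inequality and the interior Schauder estimates
\cite[Chapters 6 and 9]{GT} therefore give the following. Let
$t\in\{2,12\}$. If $w\ge0$ and $(L-k)w=f$ in $2tB_j$, where
$|\nabla^mf|\le Fr^{m+2}$ for $m=0,1,2$, then
\begin{equation}\label{HS}
\sup_{tB_j}(w+[w])\le C\Bigl(\inf_{tB_j}w+F\Bigr).
\end{equation}

For a rate $k$ define
$$
g_kf(x):=\E_x\int_0^\infty e^{-\int_0^tk(Y_u)du}f(Y_t)dt .
$$
If $f$ is a bump, then $g_kf$ is bounded and $(L-k)g_kf=-f$. We use
three standard consequences of It\^o's formula and the Markov property.
Here $f\ge0$, and $V\ge0$ is of class $C^2$.
\begin{itemize}
\item If $(L-k)V\le-f$, then $g_kf\le V$.
\item (Domination.) If $(L-k)V\le0$ outside the support of $f$ and
$g_kf\le V$ on this support, then $g_kf\le V$ everywhere.
\item (Resolvent identity.) $g_kf=g_{k+k'}f+g_k(k'g_{k+k'}f)$ for $k'\ge0$.
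\end{itemize}

\begin{lemma}\label{l:pot}
Let $k$ be a rate, $f$ a $j$-bump and $u=g_kf$. Then $u\ge c$ on $12B_j$
and $[u]\le Cu$ on $\R^d$. Moreover, $g_k\psi_i\le Cg_k\psi_j$ if $i\sim j$.
\end{lemma}

\begin{proof}
By scaling and uniform ellipticity, the killed diffusion started in
$12B_j$ spends a mean time at least $c/r^2(x_j)$ in $B_j$. This is the
first claim. With \eqref{HS} for $t=12$ it gives $[u]\le Cu$ on
$12B_j$. If $i$ is not a neighbour of $j$, then $f=0$ on $4B_i$, and
\eqref{HS} applies there with $F=0$. Finally, by the resolvent identity
and the first claim,
$g_k\psi_j\ge g_k(\kappa g_{k+\kappa}\psi_j)\ge cg_k\psi_i$ for $i\sim j$.
\end{proof}

\mysection{Rough bounds for the killed chain}
\label{sec:rough}

For a rate $k$ put $Z_n:=\prod_{m=0}^n(1+k(X_m))^{-1}$ and
$$
G_k^Nf(x):=\E_x\sum_{n<N}Z_nf(X_n),\qquad G_k:=G_k^\infty .
$$
This is the renewal measure of the chain run with exponential holding
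times of mean one and killed at rate $k$. For bounded $v$ the sum
telescopes:
\begin{equation}\label{tele}
G_k^N\bigl((1+k)v-Pv\bigr)(x)=v(x)-\E_xZ_{N-1}v(X_N).
\end{equation}
In particular, $G_kk(x)=1-\E_xZ_\infty\le1$.

\begin{lemma}\label{l:id}
Let $k\ge\lambda\kappa$ for some $\lambda>0$. Then $G_kk=g_kk=1$. If $v$
is bounded and $|Pv-v|\le C\kappa$, then $G_k((1+k)v-Pv)=v$. In
particular, if $v$ and $[v]$ are bounded, then
\begin{equation}\label{id}
G_k(kv-Lv)=v+G_k\Err v .
\end{equation}
\end{lemma}

\begin{proof}
For $V(x)=\log(1+|x|^2)$ we have
$$
PV(x)-V(x)\le\frac{2|x||m_1(x)|+\E|\xi(x)|^2}{1+|x|^2}\le C\kappa(x).
$$
Apply the convergence theorem to the supermartingale
$V(X_n)-C\sum_{m<n}\kappa(X_m)$, stopped when the sum exceeds a given
level. It shows that $X_n$ stays bounded on the event
$\{\sum\kappa(X_n)<\infty\}$. As $\kappa$ is bounded below on bounded
sets, this event has probability zero. Hence $Z_\infty=0$, and the
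same argument applies to $Y$. Since $G_k\kappa\le1/\lambda$, we may let
$N\to\infty$ in \eqref{tele}. The last statement follows from Lemma
\ref{l:taylor}.
\end{proof}

\begin{lemma}\label{l:rough}
There is a finite set of indices $J_*\ni0$ with the following property.
Put $k_\lambda:=\sum_{j\in J_*}\psi_j+\lambda\kappa$. For all
$\lambda\in(0,1]$, $x\in S$ and $j$,
\begin{equation}\label{r.up}
G_{k_\lambda}\psi_j(x)\le C(j)<\infty .
\end{equation}
For every bounded $K\subset S$ there are $c,C_1>0$ such that, for all
$\lambda\in(0,1]$, $x\in K$ and $j\notin J_*$,
\begin{equation}\label{r.low}
G_{k_\lambda}\psi_j(x)\ge ce^{-C_1R(x_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_j:=g_{4\kappa}\psi_j$. By Lemmas \ref{l:taylor} and \ref{l:pot},
$|\Err v_j|\le C\eps\kappa v_j$. So $\kappa v_j+\Err v_j$ is nonnegative
outside a fixed ball, and is at least $-C\kappa v_j(0)$ inside it. Then
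\eqref{id} yields
$$
G_{3\kappa}\psi_j=v_j+G_{3\kappa}(\kappa v_j+\Err v_j)\ge v_j-Cv_j(0).
$$
Here $v_j(0)\to0$, because $\sum_jv_j(0)=1/4$. Thus there is $\rho_1$
such that $w_j:=G_{3\kappa}\psi_j\ge c$ on $S\cap12B_j$ whenever
$|x_j|\ge\rho_1$. Note that $w_j$ is bounded and
$(1+3\kappa)w_j-Pw_j=\psi_j$. For any rate $k$ with
$\lambda\kappa\le k\le2\kappa$, Lemma \ref{l:id} now gives
\begin{equation}\label{comm}
G_k\psi_j=w_j+G_k\bigl((3\kappa-k)w_j\bigr)\ge cG_k\psi_i
\quad\mbox{if }i\sim j,\ |x_j|\ge\rho_1 .
\end{equation}

Choose $\rho_2$ so that $12B_j\subset\{|y|<\rho_2\}$ whenever
$|x_j|<\rho_1$, and let $J_*:=\{j:|x_j|\le\rho_2\}$. For $j\in J_*$ we
have $G_{k_\lambda}\psi_j\le1$. Any other index is joined to $J_*$ by a
chain of neighbours whose centres have norm at least $\rho_1$, so
\eqref{r.up} follows from \eqref{comm}.

Take $\rho>\rho_2$ with $K\subset\{|y|\le\rho\}$. By \eqref{c.exit} and
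tightness of the jumps, there is $\rho'$ such that the measures
$G_{k_\lambda}(x,\cdot)$, $x\in K$, give mass at least $c$ to each of
the two sets $\{\pm y^{(1)}>\rho,\ |y|\le\rho'\}$. So each of these sets
meets a cell $B_i$ with $G_{k_\lambda}\psi_i(x)\ge c$. For
$j\notin J_*$, the point $x_j$ is joined to one of these cells by a
curve in $\{|y|\ge\rho_2\}$ of $D$-length at most $R(x_j)+C$. Applying
\eqref{comm} along this curve we obtain \eqref{r.low}.
\end{proof}

\mysection{Gradient bounds for potentials of the diffusion}
\label{sec:grad}

From now on $k=k_\lambda$ with $\lambda\in[0,1]$, and constants do not
depend on $\lambda$. Put
$$
u_j:=g_k\psi_j,\qquad q_j:=u_j(0),\qquad q:=\sum_jq_j\varphi_j .
$$
By Lemma \ref{l:pot}, $q_i\asymp q_j$ for $i\sim j$, and
$c\le q_0\le g_{k_0}\psi_0(0)$. Hence $q$ is moderate and
$|\log q_j|\le C(1+R(x_j))$.

The number $q_j$ is, up to a constant factor, the mean number of
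crossings of the $j$th cell. The next lemma says that the more often a
cell is crossed, the flatter every superharmonic function is on it.

\begin{lemma}\label{l:key}
{\rm(i)} If $f$ is a $j$-bump, then $[g_kf]\le C$ on $12B_j$.

{\rm(ii)} Let $v\ge0$ be of class $C^2$, with $(L-k)v\le0$ in $\R^d$ and
$(L-k)v=0$ in $4B_j$. Then $[v]\le Cv(0)/q_j$ on $B_j$.
\end{lemma}

\begin{proof}
(i) Let $u=g_kf$. By domination, $u$ attains its global maximum $N$ in
$2B_j$. Although $N$ may be very large, $\lambda N\le M$, since
$\lambda f\le Mk$. Further, $24B_j$ meets the support of $k_0$ for only
finitely many $j$, and for these $N\le M\sup g_{k_0}\psi_j\le C$.
Consequently $|\nabla^m(Nk)|\le Cr^{m+2}$ on $24B_j$ for $m=0,1,2$. The
function $w=N-u$ is nonnegative, vanishes at a point of $2B_j$ and solves
$(L-k)w=f-Nk$. So \eqref{HS} gives $[u]=[w]\le C$ on $12B_j$.

(ii) Let $t:=\min_{2B_j}v/u_j$. By domination, $w:=v-tu_j$ is
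nonnegative in $\R^d$. In particular $t\le v(0)/q_j$. Moreover, $w$
vanishes at a point of $2B_j$, and $(L-k)w=t\psi_j$ in $4B_j$. By
\eqref{HS}, $[w]\le Ct$ on $B_j$. By part (i), also $[tu_j]\le Ct$ there.
\end{proof}

For a positive function $v$ define
$$
Q_v:=v(0)/q\ \mbox{ under (A)},\qquad Q_v:=v\ \mbox{ under (B)} .
$$
If both conditions hold, we choose one of them once and for all.

\begin{lemma}\label{l:sum}
Let $v$ be either $g_kf$ for a bump $f$, or a positive solution of
$(L-k)v=0$ in $\R^d$. Then $Q_v$ is moderate, $Q_v(0)\le Cv(0)$,
$[v]\le CQ_v$, and
\begin{equation}\label{sum}
\sum_{j:\,|x_j|>\rho}\eps_jq_jQ_v(x_j)\le\delta(\rho)v(0),
\end{equation}
where $\delta(\rho)\to0$ as $\rho\to\infty$ and $\delta(\rho)$ depends
neither on $v$ nor on $\lambda$.
\end{lemma}

\begin{proof}
Assume (A). If $f$ is an $i$-bump, then $v(0)\asymp q_i$. The bound
$[v]\le Cv(0)/q_j$ on $B_j$ follows from Lemma \ref{l:key}(i) when
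$j\sim i$, and from Lemma \ref{l:key}(ii) otherwise. For a solution in
$\R^d$ only part (ii) is needed. Since $B_j$ has volume of order
$r^{-d}(x_j)$, we have $\sum_j\eps_j\asymp\int\eps r^d\,dx<\infty$, which
gives \eqref{sum}.

Assume (B). By Lemma \ref{l:pot} and \eqref{HS}, $[v]\le Cv$, so only
\eqref{sum} has to be proved. Let $f_0$ be a finite sum of functions
$\psi_j$ which is positive on the exceptional ball in (B). By domination,
$g_{k_0}f_0\le CV_0$. For a large constant $C'$, the function
$V:=V_0+C'g_{k_0}f_0$ is therefore moderate and satisfies
$(L-k)V\le-c\kappa V$ in all of $\R^d$.

For $n\ge1$ put $W:=v^{1-1/n}V^{1/n}$. The geometric mean is concave
and homogeneous, so
$$
\frac{(L-k)W}{W}\le\Bigl(1-\frac1n\Bigr)\frac{(L-k)v}{v}
+\frac1n\,\frac{(L-k)V}{V}\le-\frac{c\kappa}{n}.
$$
Hence $g_k(\kappa W)(0)\le CnW(0)$. As $V/v$ is moderate,
$W(y)/W(0)\ge cv(y)/v(0)$ for $y\in2B_j$ if $R(x_j)\le n$. Thus
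$$
\sum_{j:\,R(x_j)\le n}q_jv(x_j)\le Cnv(0).
$$
The terms of \eqref{sum} with $2^m<R(x_j)\le2^{m+1}$ therefore add up to
at most $C2^m\eps(R^{-1}(2^m))v(0)$. This is summable in $m$, because
$\eps$ is monotone and $\int\eps(R^{-1}(u))du=\int\eps r\,dt<\infty$.
\end{proof}

\mysection{Comparison of renewal measures}
\label{sec:comp}

\begin{theorem}\label{thm:comp}
For every bounded $K\subset S$ there are $c,C>0$ such that, for all
$x\in K$ and $\lambda\in[0,1]$,
$$
G_k\psi_i(x)\le Cq_i\ \mbox{ for all }i,\qquad
G_k\psi_i(x)\ge cq_i\ \mbox{ for all }i\notin J_* .
$$
\end{theorem}

\begin{proof}
By monotone convergence we may assume $\lambda>0$. Write
$\mu(f):=G_kf(x)$ and $\mu_N(f):=G_k^Nf(x)$.

We start with the upper bound. Since $R$ is subadditive, \eqref{c.tail}
gives $\E_xe^{AR(X_n)}<\infty$ for all $A$ and $n$. Hence
$M_N:=\sup_j\mu_N(\psi_j)/q_j$ is finite. Apply \eqref{tele} to $u_i$
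and use Lemmas \ref{l:taylor} and \ref{l:sum}:
$$
\mu_N(\psi_i)\le u_i(x)+\mu_N(|\Err u_i|)
\le Cq_i+C\sum_j\eps_jQ_{u_i}(x_j)\mu_N(\psi_j).
$$
By \eqref{r.up}, the terms with $|x_j|\le\rho$ contribute at most
$C(\rho)q_i$. By \eqref{sum}, the others contribute at most
$C\delta(\rho)M_Nq_i$. Choosing $\rho$ with $C\delta(\rho)\le1/2$, we
get a bound for $M_N$ which does not depend on $N$.

For the lower bound we add extra killing on the cells where the desired
inequality already holds. Let $C_1$ be as in \eqref{r.low} and put
$$
\Psi:=\sum_je^{(C_1+1)R(x_j)}\varphi_j\asymp e^{(C_1+1)R}.
$$
Fix $\Lambda\ge1$ such that $L\Psi\le\Lambda\kappa\Psi$. Let $\rho$ be
large; it will be chosen last, and the constants $c$, $C$ do not depend
on it. By \eqref{r.low} there is $t=t(\rho)>0$, independent of $x$ and
$\lambda$, such that $\mu(\psi_j)\ge tq_j$ if $j\notin J_*$ and
$|x_j|\le2\rho$. Put
$$
J:=J_*\cup\{j:\mu(\psi_j)\ge tq_j\},\qquad
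k':=\Lambda\sum_{j\in J}\psi_j .
$$
It suffices to consider $i\notin J$. Let $v:=g_{k+k'}\psi_i$. By Lemma
\ref{l:pot}, $[v]\le Cv$, and \eqref{id} gives
\begin{equation}\label{low.0}
\mu(\psi_i)\ge\mu(k'v)-\mu(|\Err v|).
\end{equation}

The resolvent identity $u_i=v+g_k(k'v)$ implies
\begin{equation}\label{low.res}
q_i\asymp v(0)+\sum_{j\in J}q_jv(x_j).
\end{equation}
Fix one index $l\notin J_*$; for large $\rho$ it belongs to $J$. Since
$v$ is moderate, $v(0)$ and the terms with $j\in J_*$ are at most
$Cq_lv(x_l)$. Consequently
\begin{equation}\label{low.1}
\mu(k'v)\ge ct\sum_{j\in J\setminus J_*}q_jv(x_j)\ge c_2tq_i ,
\end{equation}
where $c_2>0$ does not depend on $\rho$.

By Lemma \ref{l:taylor}, $|\Err v|\le C\eps r^2v$. So there is $\rho_3$,
independent of $\rho$, such that $|\Err v|\le\psi_jv/4$ on $B_j$ if
$|x_j|>\rho_3$. We split $\mu(|\Err v|)$ into three parts.

{\it Cells with $j\in J$ and $|x_j|>\rho_3$.} By the choice of $\rho_3$
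they contribute at most $\mu(k'v)/4$.

{\it Cells with $|x_j|\le\rho_3$.} By \eqref{r.up} they contribute at
most $Cv(0)$. In the ball $\{|y|\le\rho\}$ we have $k'=\Lambda\kappa$
and $\psi_i=0$. Let $z$ maximise $v$ on the sphere $\{|y|=\rho\}$. The
maximum principle, applied to $v/\Psi$, yields
$v(0)\le Ce^{-(C_1+1)R(\rho)}v(z)$. On the other hand, \eqref{r.low} for
a cell containing $z$ gives $\mu(k'v)\ge ce^{-C_1R(\rho)}v(z)$. So this
part is at most $Ce^{-R(\rho)}\mu(k'v)$, which is less than
$\mu(k'v)/4$ for large $\rho$.

{\it Cells with $j\notin J$.} We claim that $[v]\le CQ_{u_i}$ on $\R^d$.
Under (B) this follows from $v\le u_i$. Under (A), consider any cell
$B_j$. If $j$ has a neighbour in $J$, then $[v]\le Cv\le Cq_i/q_j$ on
$B_j$ by \eqref{low.res}. If it has none, then Lemma \ref{l:key}(ii)
applies to $u_i-v=g_k(k'v)$, whose value at the origin is at most $q_i$,
and Lemma \ref{l:sum} applies to $u_i$. This proves the claim. For
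$j\notin J$ we have $\mu(\psi_j)<tq_j$ and $|x_j|>2\rho$. By Lemma
\ref{l:taylor} and \eqref{sum}, these cells contribute at most
$Ct\delta(2\rho)q_i$.

Substituting the three bounds and \eqref{low.1} into \eqref{low.0}, we
obtain
$$
\mu(\psi_i)\ge\bigl(c_2/2-C\delta(2\rho)\bigr)tq_i .
$$
It remains to fix $\rho$ so large that the bracket is positive.
\end{proof}

\mysection{Proof of Theorem \ref{thm:main}}
\label{sec:p1}

Let $B$ be any closed ball centred at the origin which contains the
support of $k_0$. Each ball $B(y)$ contains some $2B_j$ and is covered by
a bounded number of cells at bounded $D$-distance from $x_j$. It is
therefore enough to compare integrals of the functions $\psi_j$.

Consider the probabilities of never being killed at rate $k_0$:
$$
\omega_X(x):=1-G_{k_0}k_0(x),\qquad\omega_Y(x):=1-g_{k_0}k_0(x).
$$
By Lemma \ref{l:id},
$\lambda G_{k_\lambda}\kappa=1-G_{k_\lambda}k_0\to\omega_X$ as
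$\lambda\downarrow0$, and likewise for $Y$. Sum the inequalities of
Theorem \ref{thm:comp} over $i$ and multiply by $\lambda$. The indices
in $J_*$ contribute $O(\lambda)$. Hence, for every bounded $K\subset S$,
\begin{equation}\label{surv}
c\,\omega_Y(0)\le\omega_X(x)\le C\omega_Y(0),\qquad x\in K .
\end{equation}
In the rest of this section and in the next one, $\lambda=0$, $k=k_0$,
and we write $G=G_k$, $g=g_k$.

If $Y$ is recurrent, then $\omega_Y=0$, and so $\omega_X=0$ on $S$. This
means that $\sum k(X_n)=\infty$ a.s., and $X$ visits $B$ infinitely often.

If $Y$ is transient, then $\omega_Y$ is positive and continuous. By
\eqref{surv}, $Gk\le1-c$ on $B\cap S$, and also $gk\le1-c$ on $B$. Let the
chain continue after each killing event, and decompose according to the
number of such events. This gives
$$
\E_x\sum_{n=0}^\infty\psi_j(X_n)=\sum_{m=0}^\infty\Pi^mG\psi_j(x),
\qquad\Pi f:=G(kf).
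$$
The kernel $\Pi$ is concentrated on $B$, and has mass at most $1-c$ when
started there. By Theorem \ref{thm:comp} the sum is finite, and is of
order $q_j$ for $j\notin J_*$. The same computation applies to $Y$. In
particular, $X$ visits every bounded set finitely often, and (i) is proved.

Suppose that $\pi$ is a stationary distribution of $X$. The function
$v=G\psi_j$ is bounded on $2B_j\cap S$, hence on $S$, and
$(1+k)v-Pv=\psi_j$. Integration gives $\pi(\psi_j)=\pi(kG\psi_j)$. So
$\pi(k)>0$ and, by Theorem \ref{thm:comp},
\begin{equation}\label{pi.q}
\pi(\psi_j)\le Cq_j\ \mbox{ for all }j,\qquad
\pi(\psi_j)\ge cq_j\ \mbox{ for }j\notin J_* .
\end{equation}
As $\pi$ is finite, $\sum_jq_j/r^2(x_j)<\infty$. Then $g1$ is locally
bounded. It dominates the mean time taken by $Y$ to hit $B$, so $Y$ is
positive recurrent, see \cite[Chapter 4]{Kh}. This completes (ii).

Finally, let $Y$ be positive recurrent. Integrating $(L-k)gf=-f$ with
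respect to $p$ we get
\begin{equation}\label{p.id}
p(f)=p(k\,gf),
\end{equation}
first for smooth $f$ with compact support and then for all $f\ge0$. Thus
$p(\psi_j)\asymp q_j$ and $\sum_jq_j/r^2(x_j)<\infty$. By Theorem
\ref{thm:comp}, the function $\E_x\tau_B\le(1+k(x))G1(x)$ is bounded on
bounded sets. Together with \eqref{pi.q} this proves (iii).
\qed

\mysection{Proof of Theorem \ref{thm:exact}}
\label{sec:p2}

Let $\mathcal H$ be the set of nonnegative solutions of $(L-k)W=0$ in
$\R^d$. For $W\in\mathcal H$ we have $PW-W=kW+\Err W$. By Lemmas
\ref{l:taylor} and \ref{l:sum} and by \eqref{pi.q}, the integral $c(W)$
converges absolutely and
\begin{equation}\label{c.bound}
|c(W)|\le CW(0).
\end{equation}

Put $W_n:=g\I_{A_n}/p(A_n)$. By \eqref{p.id}, $p(kW_n)=1$. These
functions solve $(L-k)W_n=0$ in balls which exhaust $\R^d$. By
\eqref{HS}, every subsequence has a further subsequence converging
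locally uniformly to some $W\in\mathcal H$ with $p(kW)=1$. There is no
killing before time $T$, so $H_n(z)=W_n(z)-\E_zW_n(Y_T)$. Along such a
subsequence $H_n$ converges to a function $H$ for which $W-H$ is bounded.
Stationarity of $\pi$ then gives $c(H)=c(W)$. To prove \eqref{limit} it
is thus enough to show that $W_n\to W$ implies
$\pi(A_n)/p(A_n)\to c(W)$. The limit is positive by Theorem
\ref{thm:main}(iii).

The density of $p$ solves the adjoint equation. By \eqref{c.ab} and the
Harnack inequality \cite[Theorem 8.20]{GT}, it is moderate. Hence, given
$\eta>0$, we can smooth the indicator of $A_n$ in a thin layer around its
boundary and obtain functions with
$$
0\le\chi_n^-\le\I_{A_n}\le\chi_n^+\le1,\quad
|\nabla^m\chi_n^\pm|\le C(\eta)r^m\ (m=1,2),\quad
p(\chi_n^+-\chi_n^-)\le\eta p(A_n).
$$
For the same reason, the set $I_n$ of indices of the cells meeting the
support of $\chi_n^+$ satisfies
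$\sum_{i\in I_n}q_i/r^2(x_i)\le Cp(A_n)$.

Let $\chi_n$ be either of $\chi_n^\pm$, and put $v_n:=g\chi_n/p(A_n)$.
Take a partition of unity $\theta_i$ subordinate to the cells, with
$|\nabla^m\theta_i|\le Cr^m$. Then $r^2(x_i)\theta_i\chi_n$ is the
difference of the $i$-bumps $\psi_i+r^2(x_i)\theta_i\chi_n$ and $\psi_i$.
Applying Lemmas \ref{l:taylor} and \ref{l:sum} to each of them and summing
over $I_n$, we find that
\begin{equation}\label{ui}
v_n+[v_n]\le C(\eta)e^{C(\eta)R},\qquad
\lim_{\rho\to\infty}\sup_n\int_{|y|>\rho}|\Err v_n|\,d\pi=0 .
\end{equation}
Each function $v=g(\theta_i\chi_n)$ is bounded, so $\pi(Pv-v)=0$. Summing
these identities over $i$ gives
\begin{equation}\label{exact.id}
\frac{\pi(\chi_n)}{p(A_n)}=\pi(kv_n+\Err v_n).
\end{equation}

From any subsequence we can extract one along which $v_n$ converges in
$C^2$ on compact sets to some $W^\pm\in\mathcal H$. By \eqref{ui} and
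\eqref{c.tail}, the right side of \eqref{exact.id} then tends to
$c(W^\pm)$. Moreover, $W^-\le W\le W^+$ and $p(k(W^+-W^-))\le\eta$. So
$W^+(0)-W^-(0)\le C\eta$, and \eqref{c.bound} gives
$|c(W^\pm)-c(W)|\le C\eta$ with $C$ independent of $\eta$. Since
$\pi(\chi_n^-)\le\pi(A_n)\le\pi(\chi_n^+)$, this proves \eqref{limit}.

In cases (a)--(c) it remains to show that only one limit function is
possible. In cases (a) and (c), every limit $H$ vanishes on $B$ and solves
a second order ordinary differential equation outside $B$; in case (a) it
also vanishes to the left of $B$. So any two limits $H,H'$ are
proportional, say $H=tH'$. For the corresponding elements of
$\mathcal H$, the difference $W-tW'$ is a bounded solution of
$(L-k)w=0$. It vanishes because $Y$ is recurrent, and
$p(kW)=p(kW')=1$ forces $t=1$.

In case (b), let $W,W'\in\mathcal H$ be positive and put
$t:=\inf W/W'$. Then $w:=W-tW'$ belongs to $\mathcal H$. The spheres
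centred at the origin have bounded $D$-diameter, so on each of them
$\max w/W'\le C\min w/W'$. By the maximum principle, these are also the
maximum and the minimum over the enclosed ball. Letting the radius tend
to infinity we get $\sup w/W'\le C\inf w/W'=0$. Thus $W=tW'$, and the
limit is again unique.
\qed

\mysection{Proof of Theorem \ref{thm:sharp}}
\label{sec:p3}

The notation of this section is independent of the previous ones, and
all estimates refer to large $|x|$. The bounds \eqref{c.ab} become weaker
as $\alpha$ decreases. So it suffices to treat the value of $\alpha$
defined by
\begin{equation}\label{alpha}
d-(d-1)(\alpha+5\delta)=2\alpha+\delta
\end{equation}
for arbitrarily small $\delta>0$; it increases to $d/(d+1)$ as
$\delta\downarrow0$. We assume $\alpha+5\delta<1$ and write
$r:=|x|^{-\alpha}$, $w:=|x|^{\alpha+5\delta}$.

{\it The curve.} For each large $n$, place in the cube
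$[2^n,3\cdot2^{n-1}]^d$ a grid with an odd number of points on each side
and with mesh of order $2^{n(\alpha+5\delta)}$. Going back and forth
along its lines, we obtain a self-avoiding path through all grid points,
from the lowest corner to the highest. Join consecutive cubes by diagonal
segments and round off the corners at one tenth of the mesh. This gives
a smooth curve $\Gamma$ going to infinity. For $d=1$ it is a half-line.

Let $t(x)$ be the distance from $x$ to $\Gamma$, and let $\mathcal T$ be
the tube $\{t(x)\le3|x|^{\alpha+4\delta}\}$. Its radius is $o(w)$. So each
$x\in\mathcal T$ has a unique nearest point on $\Gamma$, whose arc length
parameter we denote by $s(x)$. By \eqref{alpha},
$s(x)\asymp|x|^{2\alpha+\delta}$. Scaling by $w$ shows that, in
$\mathcal T$ and for $m\ge2$,
\begin{equation}\label{geom}
|\nabla s|\to1,\quad\langle\nabla s,\nabla t^2\rangle=0,\quad
|\nabla^ms|\le Cw^{1-m},\quad|\nabla^mt^2|\le Cw^{2-m}.
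\end{equation}
Put $N:=(1+r^2t^2)^{1/2}$. Since $1/w=o(r)$ and $N/|x|=o(r)$ in
$\mathcal T$, we have there
\begin{equation}\label{N}
\nabla N=\frac{r^2\nabla t^2}{2N}+o(r),\qquad
|\nabla^2N|\le\frac{Cr^2}N,\qquad|\nabla^3N|\le Cr^3 .
\end{equation}

{\it The two chains.} Let $\theta$ be a smooth function with values in
$[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
$$
h:=h_1+h_2,\qquad
h_1:=\theta(N/|x|^{4\delta})\,e^{|x|^{2\delta}-N},\qquad
h_2:=e^{-|x|^{3\delta}} .
$$
Put $\gamma:=\alpha/(2\alpha+\delta)<1/2$ and
$$
\Phi(s):=\sin(s^{1-\gamma}),\qquad\varrho(s):=(1-\gamma)s^{-\gamma}.
$$
Then $\Phi^{(m)}=O(\varrho^m)$ and $\varrho(s(x))\asymp r$. The drift is
$$
b:=\nabla\log h-\theta(N/|x|^{2\delta})\Bigl(\frac{\Phi'(s)}2
+\frac{\Delta s/2+\langle\nabla s,\nabla\log h\rangle}{|\nabla s|^2}
\Bigr)\nabla s .
$$
By \eqref{geom} and \eqref{N}, $|\nabla^mb|\le Cr^{m+1}$ for $m\le2$. We
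multiply $b$ by a smooth cut-off vanishing in a large ball, so that
$\sup|b|$ is small. The first term of $b$ attracts the chain to $\Gamma$.
The second is chosen so that $L=\Delta/2+\langle b,\nabla\rangle$ satisfies
\begin{equation}\label{Ls}
Ls=-\tfrac12|\nabla s|^2\Phi'(s)\quad\mbox{if }N\le2|x|^{2\delta}.
\end{equation}

Let $e(x):=\nabla s/|\nabla s|$ in the remote part of $\mathcal T$, and
let $e(x)$ be a fixed unit vector elsewhere. For $\sigma=\pm1$ take a
bounded random variable $\zeta_\sigma$ with first three moments
$0,1,\sigma$ and with a density bounded below near zero. Let $\zeta$ be
independent of it and uniformly distributed on a centred ball, with
covariance $I$. Define the jumps by
$$
\xi(x):=b+(I-bb^\top)^{1/2}
\bigl(\zeta_\sigma e+\zeta-\langle\zeta,e\rangle e\bigr).
$$
Then $m_1=b$ and $m_2=I$ for both signs, while
$\E\langle\nabla s,\xi(x)\rangle^3\to\sigma$ in $\mathcal T$. The jumps
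have densities bounded below on a fixed ball around zero. Hence both
chains are Lebesgue irreducible, bounded sets are small, and
\eqref{c.exit} holds.

{\it A test function across the curve.} Put $U:=1/h$,
$\nu:=|x|^{3\delta-1}=o(r)$ and
$$
\Theta:=(r^2h_1+\nu^2h_2)/h\ge\nu^2 .
$$
We have $|\nabla^mh_2|\le C\nu^mh_2$ and $\Delta h_2\ge c\nu^2h_2$.
Where $N\le2|x|^{4\delta}$, \eqref{N} gives $|\nabla^mh_1|\le Cr^mh_1$
for $m\le3$. It also gives $\Delta h_1\ge r^2h_1/2$ there, provided
$N\ge N_0$ with $N_0$ a large constant. Where $N>2|x|^{4\delta}$, the
function $h_1$ and its derivatives are $O(e^{-|x|^{4\delta}})$, which is
negligible compared with $h_2$ times any power of $|x|$. It follows that
$$
|\nabla h|^2\le C\Theta h^2,\quad|\nabla^2h|\le C\Theta h,\quad
|\nabla^3h|\le Cr\Theta h,
$$
and that $\Delta h\ge c\Theta h$ if $N\ge N_0$. In particular,
$|\nabla^3U|\le Cr\Theta U$. A direct computation gives
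$$
\tfrac12\Delta U+\langle\nabla\log h,\nabla U\rangle=-\frac{\Delta h}{2h}\,U .
$$
The second term of $b$ is $O(r)$. On its support $\Theta\sim r^2$ and,
by \eqref{geom} and \eqref{N}, $\langle\nabla s,\nabla U\rangle=o(rU)$.
So it changes $LU$ by $o(\Theta U)$. Since $\Theta$ and $U$ vary by
bounded factors over one jump, Taylor's formula yields
\begin{equation}\label{U}
PU-U\le-c\Theta U\ \mbox{ if }N\ge N_0,\qquad
PU-U\le Ce^{-|x|^{2\delta}}\ \mbox{ if }N<N_0 .
\end{equation}

{\it A test function along the curve.} Put
$$
\Psi(s):=\int_1^s\Bigl(\frac{\Phi''+(\Phi')^2}3-\frac{\varrho^2}{12}\Bigr)du,
\qquad f:=e^{\Phi-\sigma\Psi}.
$$
The function $(\Phi')^2-\varrho^2/2$ has a bounded primitive, and so has
$\Phi''$. Hence
\begin{equation}\label{Psi}
\Psi(s)\sim\frac1{12}\int_1^s\varrho^2du\asymp s^{1-2\gamma},
\qquad\Psi(s(x))\asymp|x|^\delta .
\end{equation}
Let $F(s):=\int_1^sf$ if $\sigma=-1$, and $F(s):=\int_s^\infty f$ if
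$\sigma=1$. In both cases $F'=-\sigma f$ and
$F(s(x))\le e^{C|x|^\delta}$.

Let $N\le2|x|^{2\delta}$ and expand $F(s(x+\xi(x)))$ to the third
order. By \eqref{Ls}, the first two orders contribute
$$
-\sigma\bigl(fLs+\tfrac12f'|\nabla s|^2\bigr)=\tfrac12|\nabla s|^2\Psi'f .
$$
We have $f^{(m)}=O(r^mf)$ and $f''=(\Phi''+(\Phi')^2+O(r^3))f$. So, by
\eqref{geom}, the third order contributes
$$
-\frac\sigma6f''\,\E\langle\nabla s,\xi(x)\rangle^3+O(rf/w)
=-\frac{\Phi''+(\Phi')^2}6f+o(r^2f),
$$
and the remainder is $O(r^3f)$. By the definition of $\Psi$,
\begin{equation}\label{F}
\E F(s(x+\xi(x)))-F(s(x))=-\bigl(1/24+o(1)\bigr)\varrho^2f .
\end{equation}

{\it Conclusion.} Let $V:=\theta(N/|x|^{2\delta})F(s)+U$, extended to a
positive continuous function on $\R^d$. If $N\le2|x|^{2\delta}-1$, the
cut-off equals $1$ at all points reachable in one step. By \eqref{Psi},
$f\ge e^{-C|x|^\delta}$, so \eqref{U} and \eqref{F} give
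$$
PV-V\le-\varrho^2f/30 .
$$
If $N>2|x|^{2\delta}-1$, then $U\ge ce^{|x|^{2\delta}}$, and \eqref{U} gives
$$
PV-V\le e^{C|x|^\delta}-c\nu^2e^{|x|^{2\delta}}\le-1 .
$$

For $\sigma=-1$ we have $\varrho^2f\to\infty$ by \eqref{Psi}. Thus
$PV-V\le-1$ outside a ball, and the chain is positive Harris recurrent by
Foster's criterion \cite[Theorem 11.3.4]{MT}.

For $\sigma=1$ we have $PV\le V$ outside a ball, and $V(x)\to0$ as
$x\to\infty$ within distance one of $\Gamma$. Let $K$ be any larger ball.
As $\inf_KV>0$, the maximal inequality for supermartingales provides a
unit ball from every point of which $K$ is hit with probability at most
$1/2$. This unit ball is reached from $K$ in a fixed number of steps with
probability bounded below. Therefore $K$ is visited finitely often, and
$|X_n|\to\infty$ a.s.
\qed

\begin{thebibliography}{99}

\bibitem{An}
Ancona, A. (1997).
First eigenvalues and comparison of Green's functions for elliptic
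operators on manifolds or domains.
{\it J. Anal. Math.} {\bf 72}, 45--92.

\bibitem{BD}
Braverman, A. and Dai, J.G. (2017).
Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems.
{\it Ann. Appl. Probab.} {\bf 27}, 550--581.

\bibitem{DKW}
Denisov, D., Korshunov, D. and Wachtel, V. (2012).
Tail behaviour of stationary distribution for Markov chains with
asymptotically zero drift. arXiv:1208.3066.

\bibitem{book}
Denisov, D., Korshunov, D. and Wachtel, V. (2025).
{\it Markov Chains with Asymptotically Zero Drift: Lamperti's Problem}.
Cambridge University Press.

\bibitem{GMMW}
Georgiou, N., Menshikov, M.V., Mijatovi\'c, A. and Wade, A.R. (2016).
Anomalous recurrence properties of many-dimensional zero-drift random walks.
{\it Adv. Appl. Probab.} {\bf 48A}, 99--118.

\bibitem{GMW}
Georgiou, N., Mijatovi\'c, A. and Wade, A.R. (2019).
Invariance principle for non-homogeneous random walks.
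{\it Electron. J. Probab.} {\bf 24}; arXiv:1801.07882.

\bibitem{GT}
Gilbarg, D. and Trudinger, N.S. (2001).
{\it Elliptic Partial Differential Equations of Second Order}. Springer.

\bibitem{Gur}
Gurvich, I. (2014).
Diffusion models and steady-state approximations for exponentially
ergodic Markovian queues.
{\it Ann. Appl. Probab.} {\bf 24}, 2527--2559.

\bibitem{Kh}
Khasminskii, R. (2012).
{\it Stochastic Stability of Differential Equations}, 2nd ed. Springer.

\bibitem{Lamp60}
Lamperti, J. (1960).
Criteria for the recurrence or transience of stochastic processes I.
{\it J. Math. Anal. Appl.} {\bf 1}, 314--330.

\bibitem{Lamp63}
Lamperti, J. (1963).
Criteria for stochastic processes II: passage-time moments.
{\it J. Math. Anal. Appl.} {\bf 7}, 127--145.

\bibitem{Lo}
Lo, C.H. (2018).
On some random walk problems. arXiv:1802.06623.

\bibitem{MP95}
Menshikov, M.V. and Popov, S.Yu. (1995).
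Exact power estimates for countable Markov chains.
{\it Markov Process. Related Fields} {\bf 1}, 57--78.

\bibitem{MPW}
Menshikov, M., Popov, S. and Wade, A. (2017).
{\it Non-homogeneous Random Walks}. Cambridge University Press.

\bibitem{MT}
Meyn, S.P. and Tweedie, R.L. (1993).
{\it Markov Chains and Stochastic Stability}. Springer.

\bibitem{OC}
O'Cinneide, C.A. (1993).
Entrywise perturbation theory and error analysis for Markov chains.
{\it Numer. Math.} {\bf 65}, 109--120.

\end{thebibliography}

\end{document}
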